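\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ty}{\infty}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\,\textup d}}
\newcommand{\lspan}{\mathop{\rm span}\nolimits}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
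\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of approximate controllability for nonlinear parabolic PDEs on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nersesyan's theorem that a semilinear heat equation on $\T^d$ is approximately controllable by finitely many Fourier modes. We show that the uniform closure of the set attainable at a fixed time is invariant under all translations, so that it is either empty or the whole space. The proof uses no energy estimates for the nonlinear equation and treats all degrees at once. It works in every space $H^s$ with $s>d/2$, for any smooth nonlinearity that behaves like a superlinear power at~$+\ty$.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}\label{S:0}

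This paper is concerned with the controlled semilinear heat equation
\begin{align}
\p_t u-\nu\Delta u+f(u)&=h(t,x)+\eta(t,x),\quad (t,x)\in(0,T)\times\T^d,\label{0.1}\\
u(0)&=u_0.\label{0.2}
\end{align}
Here $d\ge1$, $\nu>0$, and $T>0$ are arbitrary, $h$ is a fixed force, and $f:\R\to\R$ is a $C^\ty$ function such that
\begin{equation}\label{0.3}
\lim_{y\to+\ty}\frac{f(y)}{y^p}=c\quad\text{for some real numbers $p>1$ and $c\ne0$.}
\end{equation}
Solutions may blow up before time $T$, and it is part of the task of the control~$\eta$ to prevent this. The values of $\eta$ are required to lie in the space
$$
\HH=\lspan\{\cos\lag x,k\rag,\ \sin\lag x,k\rag:\ k\in\II\},
$$
where $\II\subset\Z^d$ is a finite set with $0\in\II=-\II$. We call $\II$ a {\it generator} if it generates the group $\Z^d$.

\begin{mtheorem}
Let $f$ satisfy \eqref{0.3}, let $\II$ be a generator, let $s>d/2$ be a real number, and let $h\in L^2([0,T],H^{s-1})$. Then, for any $u_0,u_1\in H^s$ and $\e>0$, there is a piecewise constant control $\eta:[0,T]\to\HH$ for which problem \eqref{0.1}, \eqref{0.2} has a unique solution $u\in C([0,T],H^s)\cap L^2([0,T],H^{s+1})$, and
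$$
\|u(T)-u_1\|_{H^s}<\e.
$$
\end{mtheorem}

This contains the Main Theorem of Nersesyan~\cite{Ner21}. There $f=P_p+g$, where $P_p$ is a polynomial of degree $p\ge2$, the function $g$ is smooth and bounded together with its derivatives, and either $g=0$ or $p>s$. Such an $f$ satisfies \eqref{0.3}, with $c$ the leading coefficient of $P_p$. Our aim is a simpler proof. As a by-product, we need neither the condition $p>s$ nor the bounds on the derivatives of $g$.

The control of nonlinear PDEs through a few Fourier modes goes back to Agrachev and Sarychev~\cite{AS05,AS06}, who treated the 2D Navier--Stokes and Euler systems; Shirikyan~\cite{Shi06} treated the 3D Navier--Stokes system. In finite dimension, Jurdjevic and Kupka~\cite{JK85} (see also~\cite{Jur97}) had used large controls on short intervals to enlarge a polynomial system without changing the closure of its attainable sets. Glatt-Holtz, Herzog, and Mattingly~\cite{GHM18} extended that technique of scaling and saturation to infinite dimension and applied it, among other examples, to a 1D reaction--diffusion equation. The proof in~\cite{Ner21} is of the same type. So is the recent work of Buffe, Duca, and Parada~\cite{BDP26}, which gives small-time controllability for $f(y)=cy^p$, with integer $p\ge2$, on compact manifolds. In the last three papers, one shows by induction on a chain of subspaces that more and more translations can be approximately carried out, from every state, in a short unspecified time. In \cite{GHM18,Ner21}, a further argument then adjusts the time to $T$.

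Our proof keeps the initial state fixed and looks at one time $t$ at a time. Let $\aA_t$ be the closure {\it in the uniform norm} of the set attainable at time $t$ (after subtraction of the solution of the linear equation), and let
$$
\GG=\{\psi\in C(\T^d):\ \aA_t+\psi\subset\aA_t\ \text{ for all } t\in(0,T]\}.
$$
By its very definition, $\GG$ is closed and stable under addition, so sums and limits of translations require no construction of controls. By modifying a trajectory just before time $t$, we show that $\HH\subset\GG$ and that
\begin{equation}\label{0.4}
\R\zeta\subset\GG\quad\Longrightarrow\quad -c\zeta^p\in\GG
\end{equation}
for every positive $\zeta\in C^2(\T^d)$. Taylor's formula and one trigonometric identity then give $\GG=C(\T^d)$. Hence each $\aA_t$ is empty or the whole space, and local existence excludes the first possibility. Finally, switching off the control shortly before time $T$ turns uniform approximation into approximation in $H^s$.

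In the uniform norm, the only PDE tool needed for \eqref{0.4} is the Cauchy--Lipschitz theorem. It replaces the $H^s$ stability theory for an equation with two controls, the energy estimates, and the nonlinear Gronwall arguments of~\cite{Ner21}. Sobolev norms never enter the scaling limit, which is why no relation between $p$ and $s$ appears; the price is one short regularity statement, Proposition~\ref{P:1.2}. The chain of subspaces also disappears, as do the separate treatments of odd~$p$, even $p\ge4$, and $p=2$.

Several ingredients are borrowed. The scaling behind \eqref{0.4} is that of \cite{JK85,AS06,GHM18,Ner21}, and $\GG$ is a fixed-time variant of the saturate of Jurdjevic and Kupka. Extracting squares by expanding around a constant, and recovering signs from $\cos^2+\sin^2=1$, are ideas from Section~4 of~\cite{Ner21}; see also \cite{BDP26} and, for $p=2$, Lemma~5 in~\cite{Poz23}. Subtracting the linear solution and improving a norm by parabolic smoothing are standard devices. No result of these papers is used below. We rely only on textbook facts, chiefly those on the linear heat equation and Moser's composition estimate, which are stated in Section~\ref{S:1}.

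Section~\ref{S:1} contains the local theory. In Section~\ref{S:2}, the Main Theorem is deduced from two properties of $\GG$, which are proved in Sections~\ref{S:3} and~\ref{S:4}.

\subsection*{Notation}

All functions are real-valued, $\T^d=\R^d/2\pi\Z^d$, and $J_t=[0,t]$.

\smallskip\noindent
$X=C(\T^d)$ carries the uniform norm $\|\cdot\|_\ty$.

\smallskip\noindent
$H^r=H^r(\T^d)$ carries the norm $\|w\|_r=\|(1-\Delta)^{r/2}w\|_{L^2}$. Since $s>d/2$, the space $H^s$ is continuously embedded in $X$.

\smallskip\noindent
$\XX_{T,s}=C(J_T,H^s)\cap L^2(J_T,H^{s+1})$.

\smallskip\noindent
A {\it control} is a piecewise constant function of time, with finitely many pieces and with values in $\HH$.

\smallskip\noindent
The data $d,\nu,s,T,f,h,u_0$ are fixed throughout, and the constants $C$ may depend on them. Any other dependence is indicated.

\section{Local well-posedness and regularity}\label{S:1}

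The heat semigroup $S(t)=e^{\nu t\Delta}$ is a strongly continuous semigroup of contractions on $X$ and on each $H^r$, and
\begin{equation}\label{1.1}
\|S(t)w\|_{r+1}\le C\,t^{-1/2}\|w\|_r,\quad 0<t\le T.
\end{equation}
The linear problem $\p_tz-\nu\Delta z=h$, $z(0)=u_0$ has a unique solution $z\in\XX_{T,s}$. In particular, $z$ is continuous on $J_T\times\T^d$. Writing $u=z+v$, we turn problem \eqref{0.1}, \eqref{0.2} into the equation
\begin{equation}\label{1.2}
\p_tv-\nu\Delta v=\eta-f(z+v)
\end{equation}
with $v(0)=0$. On an interval $[a,b]$ where $\eta$ is constant, it has the form
\begin{equation}\label{1.3}
\p_tv-\nu\Delta v=F(t,x,v),
\end{equation}
where $F(t,x,y)$ and $\p_yF(t,x,y)$ are continuous on $[a,b]\times\T^d\times\R$. A {\it solution} of \eqref{1.3} is a function $v\in C([a,b],X)$ that satisfies the equation in the sense of distributions or, equivalently, the Duhamel formula
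\begin{equation}\label{1.4}
v(t)=S(t-a)v(a)+\int_a^tS(t-\tau)F(\tau,\cdot,v(\tau))\dd\tau,\quad t\in[a,b].
\end{equation}
Solutions of \eqref{1.2} with a piecewise constant $\eta$ are defined in the same way. We use the Cauchy--Lipschitz theorem in the following form.

\begin{proposition}\label{P:1.1}
Let $F$ be as above, and let $w\in X$.
\begin{enumerate}
\item[(i)] Eq.~\eqref{1.3} has at most one solution $v$ on $[a,b]$ with $v(a)=w$. If it exists and $w_n\to w$ in $X$, then for large $n$ there is a solution $v_n$ on $[a,b]$ with $v_n(a)=w_n$, and $v_n\to v$ in $C([a,b],X)$.
\item[(ii)] The solution exists and satisfies $|v|\le R$, provided that
$$
\|w\|_\ty+(b-a)\sup_{t,\,x,\,|y|\le R}|F(t,x,y)|\le R.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Given $R>0$, truncate $F$ by replacing $y$ with the nearest point of $[-R,R]$. The truncated function is globally Lipschitz in $y$. By Picard iteration in \eqref{1.4} and the Gronwall inequality, the truncated equation has a unique solution on $[a,b]$ for each initial state, and this solution is a Lipschitz function of that state. A function bounded by $R$ solves the truncated equation if and only if it solves~\eqref{1.3}. Taking $R$ strictly larger than the uniform norms of the given solutions, we get~(i). Under the hypothesis of~(ii), formula \eqref{1.4} shows that the solution of the truncated equation is bounded by $R$.
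\end{proof}

To return to Sobolev norms at the end of the proof, we use Moser's estimate: for any $r\ge0$ and $R>0$,
\begin{equation}\label{1.5}
\|f(w)\|_r\le C(r,R)\,(1+\|w\|_r)\quad\text{if $w\in H^r$ and $\|w\|_\ty\le R$.}
\end{equation}
It holds for every $f\in C^\ty(\R)$. The case $r=0$ is obvious. For $r>0$, it is Theorem~2.87 in~\cite{BCD11}, applied to $f-f(0)$ and transferred to $\T^d$ by a partition of unity.

\begin{proposition}\label{P:1.2}
Let $0\le a<b\le T$, and let $v$ be a solution of \eqref{1.2} on $[a,b]$ such that $\|v(t)\|_\ty+\|\eta(t)\|_s\le R$ for all $t$. Then
\begin{align}
\sup_{t\in[a,b]}\|v(t)\|_{s+1}&\le C(R)\,(1+\|v(a)\|_{s+1})\quad\text{if $v(a)\in H^{s+1}$},\label{1.6}\\
\|v(b)\|_{s+1}&\le C(R,b-a)\quad\text{for any $v(a)$}.\label{1.7}
\end{align}
\end{proposition}

\begin{proof}
Let $0\le r\le s$ and $a\le a'<t\le b$. As $z$ is bounded in $H^s$, the Duhamel formula on $[a',t]$ and estimates \eqref{1.1}, \eqref{1.5} give
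$$
\|v(t)\|_{r+1}\le\|S(t-a')v(a')\|_{r+1}+C(r,R)\Big(1+\sup_{\tau\in[a',b]}\|v(\tau)\|_r\Big).
$$
We apply this with $r=0,1,\dots,\lfloor s\rfloor$ and then with $r=s$. At the first step the supremum is at most $CR$, and each step bounds the supremum needed for the next one. To obtain \eqref{1.6}, keep $a'=a$ and estimate the first term on the right by $\|v(a)\|_{s+1}$. To obtain \eqref{1.7}, put $\gamma=(b-a)/(\lfloor s\rfloor+2)$ and estimate that term by $C\gamma^{-1/2}\|v(a')\|_r$ for $t\ge a'+\gamma$; start from $a'=a$ and increase $a'$ by $\gamma$ after each step.
\end{proof}

These bounds will be combined with the following consequence of the interpolation inequality $\|w\|_s^{s+1}\le\|w\|_0\|w\|_{s+1}^s$:
\begin{equation}\label{1.8}
\text{a sequence bounded in $H^{s+1}$ and convergent in $X$ converges in $H^s$.}
\end{equation}

\section{Main result}\label{S:2}

A {\it trajectory} on $J_t$ is a solution of \eqref{1.2} on $J_t$, for some control, with $v(0)=0$.

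\begin{definition}\label{D:2.1}
For $t\in(0,T]$, let $\aA_t$ be the closure in $X$ of the (possibly empty) set of endpoints $v(t)$ of trajectories on $J_t$, and let $\aA_0=\{0\}$. We set
\begin{align*}
\GG&=\{\psi\in X:\ \aA_t+\psi\subset\aA_t\ \text{ for all } t\in(0,T]\},\\
\VV&=\{\zeta\in C^2(\T^d):\ \la\zeta\in\GG\ \text{ for all }\la\in\R\}.
\end{align*}
\end{definition}

The set $\GG$ contains $0$ and is stable under addition, so $\VV$ is a vector space. Moreover, $\GG$ is closed in $X$, because each $\aA_t$ is. Next, if $v$ is any solution of~\eqref{1.2} on $[a,b]\subset J_T$ with a constant control, then
\begin{equation}\label{2.1}
v(a)\in\aA_a\quad\Longrightarrow\quad v(b)\in\aA_b.
\end{equation}
Indeed, take trajectories on $J_a$ whose endpoints tend to $v(a)$, continue them with the control of $v$, and apply Proposition~\ref{P:1.1}\,(i).

The next two statements are proved in Sections~\ref{S:3} and~\ref{S:4}; the second is an algebraic consequence of the first.

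\begin{proposition}\label{P:2.2}
We have $\HH\subset\VV$, and $-c\zeta^p\in\GG$ for every strictly positive function $\zeta\in\VV$.
\end{proposition}

\begin{proposition}\label{P:2.3}
If $\II$ is a generator, then $\GG=X$.
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
Choose $\bar v\in C^\ty(\T^d)$ with $\|z(T)+\bar v-u_1\|_s<\e/2$, and put $R=\|\bar v\|_\ty+1$. By Proposition~\ref{P:1.1}\,(ii), there is $\sigma>0$ with the following property: on any interval $[a,b]\subset J_T$ of length at most $\sigma$, the solutions of \eqref{1.2} with $\eta=0$ that start at time $a$ from $0$ and from $\bar v$ exist and are bounded by $R$.

\medskip
{\it Step 1. Controllability in the uniform norm.} By Proposition~\ref{P:2.3}, for each $t\in(0,T]$ the set $\aA_t$ is either empty or equal to $X$. If $0\in\aA_a$, then \eqref{2.1} shows that $\aA_b$ is non-empty, and hence equal to $X$, for all $b\in(a,a+\sigma]\cap J_T$. Taking successively $a=0,\sigma,2\sigma,\dots$, we find that
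\begin{equation}\label{2.2}
\aA_t=X\quad\text{for all } t\in(0,T].
\end{equation}

{\it Step 2. Controllability in $H^s$.} For $a<T$ close to $T$, let $v^a$ be the solution of \eqref{1.2} on $[a,T]$ with $\eta=0$ and $v^a(a)=\bar v$. Since $|v^a|\le R$, formula \eqref{1.4} gives $v^a(T)\to\bar v$ in $X$ as $a\to T$. By \eqref{1.6} and \eqref{1.8}, the convergence holds in $H^s$. Fix $a\in(0,T)$ such that $\|v^a(T)-\bar v\|_s<\e/2$.

By \eqref{2.2}, there are trajectories $v_n$ on $J_a$ with $v_n(a)\to\bar v$ in $X$. Continue them with zero control. By Proposition~\ref{P:1.1}\,(i), for large $n$ they exist on $J_T$, and they converge to $v^a$ in $C([a,T],X)$. By \eqref{1.7} on $[a,T]$ and \eqref{1.8}, we have $v_n(T)\to v^a(T)$ in $H^s$. We may thus fix $n$ so that $u=z+v_n$ satisfies $\|u(T)-u_1\|_s<\e$.

\medskip
{\it Step 3. Regularity and uniqueness.} Since $v_n(0)=0$, estimate \eqref{1.6} on $J_T$ (with a larger $R$) shows that $v_n(t)$ is bounded in $H^{s+1}$. By \eqref{1.8}, it is continuous in $t$ with values in $H^s$, so $u\in\XX_{T,s}$. If $\tilde u\in\XX_{T,s}$ solves \eqref{0.1}, \eqref{0.2} with the same control, then $\tilde u-z\in C(J_T,X)$ solves \eqref{1.2}. Proposition~\ref{P:1.1}\,(i), applied on each interval where the control is constant, gives $\tilde u=u$.
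\end{proof}

\section{Proof of Proposition~\ref{P:2.2}}\label{S:3}

Let $\xi\in\HH$, and let $\zeta\in\VV$ be either identically zero or strictly positive. Both assertions follow once we show that
$$
\psi:=\xi-c\zeta^p\in\GG.
$$
Fix $t\in(0,T]$ and a trajectory $v$ on $J_t$. As $\aA_t$ is the closure of the set of endpoints of such trajectories, it suffices to prove that $v(t)+\psi\in\aA_t$.

Put $R=\|v\|_{C(J_t,X)}+\|\psi\|_\ty+1$. For large $\la>0$, set $\de=\la^{-p}<t$ and
$$
F_\la(\tau,x,y)=\la^p\xi(x)+\nu\la\Delta\zeta(x)-f\big(z(\tau,x)+y+\la\zeta(x)\big).
$$
Then
\begin{equation}\label{3.1}
\de F_\la\to\psi\quad\text{uniformly on $J_T\times\T^d\times[-R,R]$ as $\la\to+\ty$.}
\end{equation}
Indeed, $\de\la\to0$ since $p>1$, and $\la^{-p}f(z+y+\la\zeta)\to c\zeta^p$ uniformly because $z+y$ is bounded. The last limit is trivial for $\zeta=0$ and follows from \eqref{0.3} when $\min\zeta>0$.

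By \eqref{3.1} and Proposition~\ref{P:1.1}\,(ii), for large $\la$ Eq.~\eqref{1.3} with $F=F_\la$ has a solution $w_\la$ on $[t-\de,t]$ such that $w_\la(t-\de)=v(t-\de)$ and $|w_\la|\le R$. From \eqref{1.4}, \eqref{3.1}, and the strong continuity of $S$, we get
\begin{equation}\label{3.2}
w_\la(t)=S(\de)v(t-\de)+\frac1\de\int_0^\de S(\tau)\psi\dd\tau+o(1)\to v(t)+\psi\quad\text{in $X$.}
\end{equation}

By the choice of $F_\la$, the function $w_\la+\la\zeta$ solves \eqref{1.2} on $[t-\de,t]$ with the constant control $\la^p\xi$. Its initial value $v(t-\de)+\la\zeta$ belongs to $\aA_{t-\de}$, because $\la\zeta\in\GG$. Hence $w_\la(t)+\la\zeta\in\aA_t$ by \eqref{2.1}. As $-\la\zeta\in\GG$, it follows that $w_\la(t)\in\aA_t$. Since $\aA_t$ is closed, \eqref{3.2} gives $v(t)+\psi\in\aA_t$.\qed

\section{Saturation}\label{S:4}

\begin{proof}[Proof of Proposition~\ref{P:2.3}]
By Proposition~\ref{P:2.2}, the vector space $\VV$ contains $\HH$. In particular, it contains the constants, since $0\in\II$.

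\medskip
{\it Step 1. Squares.} Let $\zeta\in\VV$, $\mu>0$, and $\kappa=2\mu/(p(p-1))$. For small $\rho>0$, the function $(\kappa\rho^{-2})^{1/p}(1+\rho\zeta)$ is strictly positive and belongs to $\VV$. Applying Proposition~\ref{P:2.2} to it and adding the element $c\kappa\rho^{-2}(1+p\rho\zeta)$ of $\VV$, we obtain
$$
-c\kappa\,\frac{(1+\rho\zeta)^p-1-p\rho\zeta}{\rho^2}\in\GG.
$$
Let $\rho\to0$. Since $\GG$ is closed, Taylor's formula gives
\begin{equation}\label{4.1}
-c\mu\zeta^2\in\GG\quad\text{for all $\zeta\in\VV$ and $\mu>0$.}
\end{equation}

{\it Step 2. Sums of frequencies.} Let $\KK$ be the set of $k\in\Z^d$ such that $\cos(\lag x,k\rag+\theta)\in\VV$ for every $\theta\in\R$. It contains $\II$. Take $k,l\in\KK$ and $\theta\in\R$, and write $\alpha=\lag x,k\rag+\theta$ and $\beta=\lag x,l\rag$. In the identity
$$
(\cos\alpha+\cos\beta)^2+(\sin\alpha-\sin\beta)^2-2=2\cos(\alpha+\beta),
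$$
the two functions being squared belong to $\VV$, as do the constants. Multiplying by $-c\mu$ and using \eqref{4.1}, we see that
$$
-2c\mu\cos(\lag x,k+l\rag+\theta)\in\GG\quad\text{for all $\mu>0$ and $\theta\in\R$.}
$$
Replacing $\theta$ with $\theta+\pi$ reverses the sign. As $c\ne0$, we conclude that $k+l\in\KK$.

Thus $\KK$ is stable under addition and contains the symmetric generator $\II$, so $\KK=\Z^d$. The closed set $\GG$ therefore contains all trigonometric polynomials, and $\GG=X$.
\end{proof}

\begin{remark}
The same proof gives the abstract version of the result, Theorem~2.3 in~\cite{Ner21}. There $f=P_p+g$, and the control space is any finite-dimensional subspace $\HH_0$ of $H^{s+2}\subset C^2(\T^d)$. One defines $\HH_j$ as the largest subspace of $H^{s+2}$ contained in the $H^s$-closure of the set of functions $\xi-\zeta_1^p-\dots-\zeta_n^p$ with $n\ge1$ and $\xi,\zeta_m\in\HH_{j-1}$, and assumes that $\bigcup_j\HH_j$ is dense in $H^s$. For such $f$, limit~\eqref{3.1} holds with no sign condition on $\zeta$, so Section~\ref{S:3} gives $\HH_0\subset\VV$ and $-c\zeta^p\in\GG$ for every $\zeta\in\VV$. If $\HH_{j-1}\subset\VV$, it follows that $\HH_j=c\HH_j\subset\GG$, that is, $\HH_j\subset\VV$. Hence $\GG=X$, and Section~\ref{S:2} applies unchanged.
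\end{remark}

\end{document}
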